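# The Storage Capacity of a Neural Network with a Given Interconnection Tensor Rank

Claude

*Autonomous unpublished manuscript*

**Abstract** - We study how many random patterns a network of $N$ binary neurons can recognize from a fraction $p$ of random errors when the rank of its interconnection tensor is at most $\rho N+1$ and the weights are arbitrary. Let $H$ be the binary entropy. It is shown that the capacity is $2^{NH(\rho)+o(N)}$ whenever $H(\rho)\le(1-H(p))/(2-H(p)^2)$. To exponential order this is the number of available connections, so error correction costs no capacity. Every network that recognizes in one step falls short by an exponential factor. If the input is kept as an external field, the capacity exponent is exactly $\min\{H(\rho),1-H(p)\}$ for all $\rho\le1/2$ and $0<p<1/2$. The Shannon limit is then reached with the least possible rank. The networks have no hidden neurons, but they are not Hebbian and their recognition time is exponential.

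## INTRODUCTION

The cost of a hardware neural network is set mostly by its connections. Crossbar arrays [1, 2] supply them compactly, but parasitic currents make their response nonlinear. Kryzhanovsky [3] described this nonlinearity by interconnection tensors of rank above two. For a Hopfield-type network [4] with Hebbian tensors of all ranks and coefficients $\alpha^r/r!$, he obtained the capacity estimate

$$M_{max}=e^{\alpha N(1-2p-\gamma)} \qquad (1)$$

Here $p$ is the distortion of the input and $\gamma N$ is the largest overlap between different patterns. He also suggested that capacity and recognition ability are governed by the number of connections.

Networks of fixed rank $r+1$ are well studied. They store of the order of $N^r$ patterns, up to a logarithmic factor [5-8]. Exponential capacity comes from connections of all orders [9-12]. The closest work is that of Chiueh and Goodman [9], whose exponential network meets the sphere-packing (Shannon) limit. Demircigil et al. [10] proved recognition of all patterns simultaneously up to half of the Shannon exponent. These networks need either a tensor of full rank or one hidden unit per pattern. For intermediate ranks, the number of functions that one neuron can realize was recently found to logarithmic accuracy [13], but this says nothing about distorted inputs. Moreover, basins of attraction are generally found to shrink as the load approaches its maximum [14, 15].

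Below we determine the capacity exponent in a range of ranks proportional to $N$, over all learning rules and with iterated dynamics. In this range it does not depend on the distortion. The main difficulty is that the neurons must hold the input, while the same neurons are needed to address the connections. We overcome it by reading the tensor in a way that works whatever the neurons hold.

The idea of computing with an occupied memory comes from catalytic computation [16]. We also borrow the simulation of programs by threshold networks [17], covering codes [18], dithered quantization [19], Chinese remainder arithmetic [20], and search in neighbouring hash cells [21]. Retrieval with a persistent stimulus was studied in [22].

## DESCRIPTION OF THE MODEL

The state of the network is $\mathbf y\in\{-1,1\}^N$. The local field on the $i$-th neuron is

$$h_i(\mathbf y)=\sum_{|S|\le r}T_{i,S}\prod_{j\in S}y_j \qquad (2)$$

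where $S$ runs over subsets of neurons. We call $r$ the order, so the tensor rank is $r+1$. A connection is a nonzero element $T_{i,S}$. As in [3], diagonal elements are allowed: $S$ may be empty or contain $i$. We do not require the tensor to be symmetric.

All neurons are updated in parallel, by one of two rules:

$$y_i(\tau+1)=\operatorname{sgn}h_i(\mathbf y(\tau)) \qquad (3)$$

$$y_i(\tau+1)=\operatorname{sgn}\big[h_i(\mathbf y(\tau))+y_i(0)\big] \qquad (4)$$

with $\operatorname{sgn}0=1$. Rule (3) is the usual autonomous network. Rule (4) is the network with a persistent stimulus.

The patterns $\mathbf x_1,\dots,\mathbf x_M$ are independent and uniform on $\{-1,1\}^N$. A learning rule may choose the tensor as any function of them. An index $\mu$ is then drawn uniformly, and $\mathbf y(0)$ is obtained by flipping each component of $\mathbf x_\mu$ independently with probability $p$. Recognition is correct if $\mathbf y(\tau)=\mathbf x_\mu$ for all large $\tau$. Let $\Pr$ be the probability of incorrect recognition, averaged over the patterns, the index and the distortion.

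A rate $R\in[0,1)$ is achievable if some learning rule gives $\Pr\to0$ with $M=\lceil2^{RN}\rceil$ as $N\to\infty$. The capacity exponent $R_{max}$ is the supremum of achievable rates. We write

$$H(x)=-x\log_2x-(1-x)\log_2(1-x),\qquad C=1-H(p),\qquad m=1-2p$$

We often use the bound $\sum_{k\le xn}\binom nk\le2^{nH(x)}$ for $x\le1/2$. In particular, a neuron of order $\rho N$ has at most $2^{NH(\rho)}$ connections. When convenient, a sign $(-1)^c$ is identified with the bit $c\in\mathbb F_2$.

## PATTERN RECOGNITION

**Theorem.** *Let $0<p<1/2$ and $0<\rho\le1/2$. For autonomous networks of order at most $\rho N$,*

$$\min\{H(\rho),R_0\}\le R_{max}\le\min\{H(\rho),C\},\qquad R_0=\frac{C}{2-H(p)^2} \qquad (5)$$

*In particular, $R_{max}=H(\rho)$ whenever $H(\rho)\le R_0$. With a persistent stimulus,*

$$R_{max}=\min\{H(\rho),C\} \qquad (6)$$

*In both cases a rate $R$ below the stated lower bound is achieved with at most $2^{(R+\epsilon)N}$ connections, for any $\epsilon>0$. If recognition must occur in one step, then*

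$$R_{max}\le mH\big(\min\{\rho/m,1/2\}\big)<H(\rho) \qquad (7)$$

*Finally, for autonomous networks of any order with at most $2^{wN}$ connections per neuron, $w>0$,*

$$\min\Big\{w,\frac{C}{1+CH(p)}\Big\}\le R_{max}\le\min\{w,C\} \qquad (8)$$

The upper bounds are proved in a) and b). The autonomous network is built in c)–g), and two variants are given in h). Throughout, $N$ is sufficiently large.

### a) The counting limit and the Shannon limit

Both arguments are standard. By Cover's theorem [23], a $D$-dimensional space of real functions on $Q$ points realizes at most $2\sum_{j<D}\binom{Q-1}{j}$ strict sign patterns.

Let a field have at most $W\ge1$ nonconstant monomials. These can be chosen in at most $2^{NW}$ ways. Adding a small positive constant removes the zeros of the field without changing its sign. Cover's theorem with $D=W+1$ then gives

$$\#\{\text{functions }\operatorname{sgn}h\}\le2^{NW}\cdot2\cdot2^{NW}\le2^{3NW} \qquad (9)$$

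Under (4) a neuron is described by the two functions $\operatorname{sgn}(h_i\pm1)$. So under either rule there are at most $2^{6N^2W}$ different dynamics.

Fix one of them. Let $\varphi(\mathbf x)$ be the probability that a distorted copy of $\mathbf x$ settles at $\mathbf x$. Each input settles at no more than one state, and it arises from that state with probability at most $(1-p)^N$. Hence the mean of $\varphi$ over the cube is at most $(1-p)^N$. By Hoeffding's inequality, the probability that some dynamics satisfies

$$M^{-1}\sum_\mu\varphi(\mathbf x_\mu)\ge(1-p)^N+\epsilon$$

is at most $2^{6N^2W}e^{-2\epsilon^2M}$. Thus $\Pr\to1$ if $M/(N^2W)\to\infty$. This gives the upper bounds $H(\rho)$ and $w$.

Now let $C<R<1$ and fix a small $\eta>0$. With probability tending to one, $\mathbf x_\mu$ differs from all other patterns and at least $(p-\eta)N$ components are flipped. Each such distortion has probability at most $2^{-N(H(p)-O(\eta))}$. Each of the $2^N$ inputs is decoded correctly for at most one unrepeated pattern. Therefore

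$$1-\Pr\le M^{-1}2^{N(C+O(\eta))}+o(1)\to0$$

This gives the upper bound $C$.

### b) Recognition in one step

The distortion can be generated as follows. Each neuron joins a set $J$ with probability $2p$, and the neurons of $J$ are overwritten by fair random signs. Fix $m'\in(m,1)$. With probability tending to one, at most $m'N$ neurons lie outside $J$.

Let $i$ be the first neuron of $J$. Once the overwritten values are fixed, its output is the sign of a polynomial of degree at most $\rho N$ in the neurons outside $J$. This polynomial has at most

$$W'=2^{Nm'H(\min\{\rho/m',1/2\})}$$

monomials. A fixed function of the components outside $J$ predicts the $i$-th component of each pattern with probability $1/2$, independently. It succeeds on more than $3M/4$ patterns with probability at most $e^{-M/8}$.

By (9) there are at most $2^{N+3NW'}$ choices of $J$ and of the function. If $M/(NW')\to\infty$, then with probability tending to one none of them succeeds so often. Neuron $i$ is then wrong with probability at least $1/4-o(1)$. Letting $m'\to m$ gives the first inequality in (7). The second holds because $H$ increases on $[0,1/2]$ and strict concavity gives $mH(x)<H(mx)$ for $0<x\le1/2$.

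### c) A network that executes a program

Put $b=\lfloor\sqrt N\rfloor$ and $B=\lfloor N/b\rfloor-3$. Divide the neurons into $B$ *data blocks* of size $b$, a *control group* $K$ of size $2b$, and a *flag group* $F$ containing the rest. Then $b\le|F|<2b$. Let $z=(z_1,\dots,z_B)$ be the state of the data blocks. Set

$$h_i=\phi\sum_{\kappa\in\{-1,1\}^K}\delta_\kappa\,h_{i,\kappa}(z)+(1-\phi)h_i^0,\qquad \phi=\prod_{j\in F}\frac{1+y_j}2,\quad\delta_\kappa=\prod_{j\in K}\frac{1+\kappa_jy_j}2 \qquad (10)$$

If some flag neuron equals $-1$, the network obeys the fields $h_i^0$, which are defined in g). Otherwise it obeys the fields $h_{i,\kappa}$, where $\kappa$ is the current control state. To each $\kappa$ we assign one of three instructions.

- *Block step.* The control group and one chosen block are replaced by an arbitrary function of their states. This is possible because every function of $b$ signs is a polynomial of degree at most $b$.
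- *Comparison.* One control neuron takes the value $\operatorname{sgn}(P(z)-\theta)$, for a chosen polynomial $P$ and threshold $\theta$. The other control neurons take prescribed values.
- *Output.* Every neuron $i$ of the network takes the value $\operatorname{sgn}Q_i(z)$, for chosen polynomials $Q_i$.

In the first two instructions, the uninvolved data neurons have $h_{i,\kappa}=y_i$ and the flag neurons have $h_{i,\kappa}=1$. All choices may depend on $\kappa$. The network can therefore execute any program made of these instructions whose working variables fit in $2b$ bits. Constants and finite tables used by block steps are part of the weights and occupy no neurons.

### d) Choice of the connections

Fix $\rho'<\rho$ and $0<\lambda<H(\rho')$, and put $s=\lfloor\lambda b\rfloor$. We need a known fact about covering codes [18], whose short proof we include.

**Lemma 1.** *There is an $s\times b$ matrix $G$ over $\mathbb F_2$ such that every vector of $\mathbb F_2^s$ is a sum of at most $\rho'b$ of its columns.*

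*Proof.* Put $k=\lceil\log_2b\rceil$ and choose the first $b-k$ columns at random. The number $V$ of nonzero vectors of length $b-k$ and weight at most $\rho'b-k$ is $2^{(H(\rho')-o(1))b}\ge2^{s+1}$. Their images are uniform and pairwise independent. By Chebyshev's inequality, a given vector is missed with probability at most $2^s/V\le1/2$. Fix columns for which the missed set $A$ has density at most $1/2$.

Appending a column $c$ and allowing one more summand reduces the missed set to $A\cap(A+c)$. The mean density of this set over $c$ is the square of the density of $A$. After $k$ suitable columns the density is at most $2^{-b}<2^{-s}$, so nothing is missed. ∎

The matrix $G$ has rank $s$. Fix a complement of its row space in $\mathbb F_2^b$. The state of block $j$ is then uniquely written as

$$z_j=d_j+G^{\mathsf T}t_j$$

with $d_j$ in the complement and $t_j\in\mathbb F_2^s$. We call $d_j$ the *payload* and $t_j$ the *pointer*. The payload holds $b-s$ bits. A block step can read or change either part and preserve the other. We write $z=(d,t)$.

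For each $c\in\mathbb F_2^s$ fix a vector $\ell(c)$ of weight at most $\rho'b$ with $G\ell(c)=c$, taking $\ell(0)=0$. An *address* is a vector $a=(a_1,\dots,a_B)\in\mathbb F_2^{Bs}$. The number of addresses is

$$L=2^{Bs}=2^{(\lambda+o(1))N}$$

To each address we assign the monomial

$$\chi_a(z)=\prod_{j=1}^B(-1)^{\ell(a_j)\cdot z_j} \qquad (11)$$

These monomials are distinct and have degree at most $\rho'N$. Since $\ell(a_j)\cdot G^{\mathsf T}t_j=a_j\cdot t_j$, for every payload $d$ we have

$$\chi_a(d,t)=\chi_a(d,0)(-1)^{a\cdot t},\qquad\sum_t\chi_a(d,t)\chi_{a'}(d,t)=\begin{cases}L,&a=a'\\0,&a\ne a'\end{cases} \qquad (12)$$

Also $\chi_a(0,t)=(-1)^{a\cdot t}$. By the Walsh expansion, any function of the pointer is realized *at zero payload* by a combination of the $\chi_a$.

All polynomials $P$, $Q_i$ and $U$ used below are such combinations. The network (10) therefore has order at most $\rho'N+4b\le\rho N$. The number of connections per neuron is at most

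$$2^{4b}(L+B2^b)=2^{(\lambda+o(1))N} \qquad (13)$$

### e) Reading a table while the payload is occupied

A nonzero payload changes the signs of the monomials, so direct reading fails. By (12), a coefficient can still be recovered by summing over all values of the pointer. However, a neuron reports only a sign, and the control group has room for only a rough value of the polynomial. The next lemma shows that rough values suffice.

Put $\Delta=\sqrt L/N^2$ and $\Sigma_0=L/\Delta=N^2\sqrt L$. For a polynomial $P$ define the integers

$$q(d,t)=\Big\lfloor\frac{P(d,t)}\Delta+\frac12\Big\rfloor,\qquad\Sigma(d,a)=\sum_tq(d,t)\chi_a(d,t) \qquad (14)$$

**Lemma 2.** *For every table of bits $\beta_a\in\{0,1\}$ there are a polynomial $P=\sum_ag_a\chi_a$ and signs $\omega_a$ such that, for all $d$, $t$ and $a$,*

$$|q(d,t)|\le N^3+1,\qquad\Big|\frac{\Sigma(d,a)}{\Sigma_0}-\omega_a\beta_a\Big|\le\frac1{10} \qquad (15)$$

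*Proof.* Take $g_a=\omega_a\beta_a+\xi_a/N$, with independent fair signs $\omega_a$ and independent standard normal variables $\xi_a$.

For fixed $z$ we have $\mathbb Ee^{uP(z)}\le e^{u^2L}$ for all real $u$. Hence $|P(z)|>N\sqrt L$ has probability at most $2e^{-N^2/4}$. Also, $|\xi_a|>N/20$ has probability at most $2e^{-N^2/800}$. There are at most $2^N$ states and addresses, so with probability tending to one none of these events occurs. This gives the bound on $q$ and $|g_a-\omega_a\beta_a|\le1/20$.

Now fix the signs $\omega_a$ and a payload $d$. By (12), the variables

$$\zeta_t=L^{-1/2}\sum_a\xi_a\chi_a(d,t)$$

are independent and standard normal. Furthermore, $P(d,t)/\Delta=c_t+N\zeta_t$ with nonrandom $c_t$. The rounding errors $\varepsilon_t=q(d,t)-P(d,t)/\Delta$ are therefore independent and lie in $[-1/2,1/2]$.

The Fourier series

$$\lfloor x+1/2\rfloor-x=\sum_{k\ge1}\frac{(-1)^k\sin2\pi kx}{\pi k}$$

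converges almost everywhere and has bounded partial sums. Integrating term by term gives

$$|\mathbb E\varepsilon_t|\le\sum_{k\ge1}e^{-2\pi^2k^2N^2}\le e^{-N^2}$$

By Hoeffding's inequality, except with probability $2e^{-2N^2}$,

$$\Big|\sum_t\varepsilon_t\chi_a(d,t)\Big|\le N\sqrt L+Le^{-N^2}\le2N\sqrt L$$

With probability tending to one this holds for all of the at most $2^N$ pairs $(d,a)$. By (12),

$$\Sigma(d,a)=\Sigma_0g_a+\sum_t\varepsilon_t\chi_a(d,t)$$

The deviation in (15) is thus at most $1/20+2/N\le1/10$. ∎

The sum $\Sigma$ has of the order of $N$ binary digits and does not fit in the control group. Nor can it be accumulated in the payload, which must stay fixed during the summation. We compute it through residues.

**Lemma 3.** *Suppose that $t=0$ and that each part $a_j$ of an address is a function of the payload $d_j$. The network can find $\beta_a$ in $L\,N^{O(1)}$ steps, using $O(\log N)$ control bits, and return the data blocks to their initial state.*

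*Proof.* Let $n_1,\dots,n_N$ be the first $N$ primes. Each is at most $N^2$.

To find $\Sigma(d,a)\bmod n_k$, run the pointer through all its values as a counter with $B$ digits, ending at $t=0$. At each value, find $q(d,t)$ by comparing $P$ with thresholds $(j-1/2)\Delta$. By (15), this takes $N^{O(1)}$ comparisons. Find $\chi_a(d,t)$ by multiplying the factors of (11), one block at a time. Then update the residue. Only $O(\log N)$ control bits are needed.

The product $\Pi=n_1\cdots n_N$ satisfies $\Pi\ge2^N\ge100\Sigma_0$. Let $\Lambda$ be the integer nearest to $\Pi/(2\Sigma_0)$, so that $|\Lambda\Sigma_0/\Pi-1/2|\le0.005$. By (15), the number $\Lambda\Sigma/\Pi$ is within $0.06$ of $\beta_a/2$ modulo one.

The integers $\Pi/n_k$ have no common divisor. Hence $\Lambda/\Pi=\sum_kc_k/n_k$ for some integers $c_k$, and

$$\frac{\Lambda\Sigma}\Pi\equiv\sum_{k=1}^N\frac{c_k\,(\Sigma\bmod n_k)}{n_k}\pmod1 \qquad (16)$$

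Process the primes in turn. Round each term of (16) to the nearest multiple of $1/(10N)$, and keep only the running sum modulo one. This again needs $O(\log N)$ bits and adds an error of at most $0.05$. The result is within $0.11$ of $\beta_a/2$ modulo one, which determines $\beta_a$. ∎

### f) The recognition program

Let $0<R<\min\{H(\rho),R_0\}$. Choose $\lambda$ strictly between $R$ and this minimum, and choose $\rho'<\rho$ with $H(\rho')>\lambda$. Then $M/L\to0$. Since $1+1/C+H(p)=1/R_0$, we can choose $p'\in(p,1/2)$ such that

$$\lambda\big(1+1/C'+H(p')\big)<1,\qquad C'=1-H(p') \qquad (17)$$

Put $v=\lceil s/C'\rceil\ge s$. Let $\mathcal E$ be the set of $s$-bit words of weight at most $p's$, so that $|\mathcal E|\le2^{sH(p')}$. By (17), the $b-s$ payload bits of a block can hold a word $u_j\in\mathbb F_2^v$ together with the index of a word $e_j\in\mathcal E$.

Let $I$ consist of the first $v$ neurons of every data block. The *address of a pattern* is formed by its first $s$ bits in every data block. Let $X(a)$ be the first pattern with address $a$. If there is none, call $a$ empty and put $X(a)=(1,\dots,1)$.

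We apply Lemma 2 to the table that marks nonempty addresses, and to each of the tables $X_i(a)$, $i\in I$, written as bits. For every neuron $i$ we also choose, as in d), an output polynomial with $Q_i(0,t)=X_i(t)$.

The program has three stages.

1. In each block, let $u_j$ be the first $v$ bits of the input. Replace the block by the state with payload $(u_j,e_j=0)$ and pointer zero.
2. Run $(e_1,\dots,e_B)$ through $\mathcal E^B$ as a counter. For each value, let $a_j$ be the sum of $e_j$ and the first $s$ bits of $u_j$. Use Lemma 3 to test whether $a$ is empty. If it is not, read the bits $X_i(a)$, $i\in I$, one at a time, and count the disagreements with $u$. Accept $a$ if there are at most $p'|I|$ of them.
3. At the first accepted address, replace each block by the state with payload zero and pointer $a_j$. Execute the output instruction. The state of the whole network becomes $X(a)$.

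If no address is accepted, the program idles. Its working variables take $O(\log N)$ bits.

The output is $\mathbf x_\mu$ unless one of the following events occurs.

- The first $s$ neurons of some block contain more than $p's$ errors, or $I$ contains more than $p'|I|$ errors. By Hoeffding's inequality, the probability is at most $(B+1)e^{-2(p'-p)^2s}$.
- Another pattern has the same address as $\mathbf x_\mu$. The probability is at most $M/L$.
- Another pattern lies within distance $p'|I|$ of the input on $I$. The other patterns are independent of the input, so the probability is at most $M2^{-C'|I|}\le M/L$.

All three probabilities tend to zero. The running time is at most $L^{1+H(p')}N^{O(1)}$.

### g) Starting and stopping

It remains to ensure that a distorted pattern starts the program and that the recognized pattern is a fixed point. For this we use the Hebbian polynomial

$$U(z)=\sum_{\nu=1}^Mf(\mathbf x_\nu z)-\frac L2,\qquad f=\sum_a\chi_a \qquad (18)$$

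where $\mathbf x_\nu z$ is the componentwise product of signs on the data neurons.

Let $z$ be the data part of either $\mathbf x_\mu$ or $\mathbf y(0)$. The terms with $\nu\ne\mu$ are independent, with mean $1$ and second moment $L$. Their sum has second moment at most $ML+M^2\le2ML$. So its modulus is less than $L/4$, except with probability $32M/L$.

At $\mathbf x_\mu$ the term $\nu=\mu$ equals $L$. At $\mathbf y(0)$ its second moment is

$$\sum_{a,a'}m^{|S_a\triangle S_{a'}|}\le L\big((N+1)^b+Lm^b\big)=o(L^2)$$

where $S_a$ is the set of neurons in $\chi_a$. Here we used that at most $(N+1)^b$ sets differ from a given one in at most $b$ elements. Thus, with probability tending to one, $U>0$ at $\mathbf x_\mu$ and $U<0$ at $\mathbf y(0)$. In both states $\phi=0$, except with probability $2\cdot2^{-b}$.

For data neurons put $h_i^0=y_i$. For $i\in F\cup K$, let $\sigma_i$ be the value that the neuron must have at the start of the program, with $\sigma_i=1$ on $F$. Put

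$$h_i^0=\sigma_i\Big(\frac{1+\sigma_iy_i}2-\frac{1-\sigma_iy_i}2\,U(z)\Big) \qquad (19)$$

When $\phi=0$ and $U>0$, no neuron changes. When $\phi=0$ and $U<0$, the data are preserved and every neuron of $F\cup K$ takes the value $\sigma_i$.

Hence the input starts the program, the program outputs $\mathbf x_\mu$, and the network stays there. This proves the lower bound in (5). Taking $\lambda$ close to $R$ in (13) gives the stated number of connections.

### h) Two variants

*Persistent stimulus.* Let $0<R<\min\{H(\rho),C\}$. Choose $\rho'<\rho$ and $\lambda$ with $R<\lambda<H(\rho')$. Choose $p'\in(p,1/2)$ with $R<C'$.

Shift each polynomial $h_{i,\kappa}$ and $h_i^0$ slightly to remove its zeros, and scale it so that its modulus exceeds one. The stimulus in (4) then has no effect. Add one instruction that copies a block into the control group and at the same time sets $h_{i,\kappa}=0$ on that block. By (4), the block now holds its part of the input. The next block step records any one of these bits and restores the block. This uses $b+O(\log N)$ control bits.

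The input no longer has to be stored. We keep the payload zero and run the pointer through all addresses. By d), each table entry is read with one comparison. The acceptance test of f) is applied with $I$ equal to the set of all data neurons. A false acceptance has probability at most $M2^{-C'Bb}\to0$. The estimates for excess errors on $I$ and for coinciding addresses, and all of g), are unchanged. Together with a), this proves (6).

*Unrestricted order.* Let $0<R<\lambda<\min\{w,C/(1+CH(p))\}$. Take for $G$ the identity matrix followed by zero columns, and for the payload the last $b-s$ neurons of the block. Take $\ell(c)=(c,0)$. Then $\chi_a(d,t)=(-1)^{a\cdot t}$ for every payload, so each table entry is read with one comparison.

In the program of f), let the pointer hold the current address $a_j$. Let the payload hold $e_j$ and the last $v-s$ bits of $u_j$. The first $s$ bits of $u_j$ are recovered as $a_j+e_j$. Condition (17) is replaced by

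$$\lambda\big(1/C'+H(p')\big)<1$$

which holds for $p'$ close to $p$. The error estimates, part g) and the count (13) are unchanged. This proves (8) and completes the proof of the theorem. ∎

## DISCUSSION

The theorem makes precise the suggestion of [3] that capacity is governed by the number of connections. By (5), storing $2^{RN}$ patterns with $0<R<R_0$ requires order $(H^{-1}(R)+o(1))N$, and this order suffices. It does not depend on the distortion. The same network has, to exponential accuracy, the least possible number of connections. By (7), no one-step network of that order comes within a subexponential factor of its capacity, whatever the learning rule.

Let us compare this with (1). That estimate requires $\gamma<1-2p$. Two random patterns lie within distance $pN$ with probability $2^{-(C+o(1))N}$, and these events are pairwise independent for different pairs. Such a pair therefore appears with probability tending to one when $R>C/2$. So (1) certifies at most the exponent $C/2$ for any $\alpha$, although it uses connections of all orders. We have $R_0>C/2$ for every $p$, and $R_0/C\to1$ as $p\to1/2$. The exponential network itself can reach $C$ [9]. The gain of (6) over that result is that $C$ is reached with the minimal rank and without hidden units.

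For example, take $p=0.4$ and $\rho=0.0025$. The autonomous capacity exponent is exactly $H(\rho)\approx0.0252$, against the Shannon limit $0.0290$. One-step networks of this order cannot exceed $0.0194$, and (1) cannot certify more than $C/2\approx0.0145$. If $H(\rho)=R_0$ and $p\to1/2$, the ratio of the bound (7) to $H(\rho)$ tends to $1/2$. In this limit iteration at least doubles the exponent.

For autonomous networks the exponent remains undetermined when $H(\rho)>R_0$. There the two sides of (5) differ by a factor of at most $2-H(p)^2$. The two sides of (8) never differ by more than a factor $5/4$.

The results are asymptotic and concern a typical pattern with random distortions. The construction uses asymmetric weights, self-couplings and exact parallel updates, and it is not a model of a physical crossbar. Its recognition time is at most $M^{1+H(p)+\epsilon}$ steps, or $M^{1+\epsilon}$ with a persistent stimulus. We do not know whether the same capacity can be reached in subexponential time, or by descent of an energy function.

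## REFERENCES

[1] Prezioso, M. et al. Training and operation of an integrated neuromorphic network based on metal-oxide memristors. Nature 521, 61–64 (2015).

[2] Kim, H.; Mahmoodi, M.R.; Nili, H.; Strukov, D.B. 4K-memristor analog-grade passive crossbar circuit. Nat. Commun. 12, 5198 (2021).

[3] Kryzhanovsky, B.V. The interconnection tensor rank and the neural network storage capacity. arXiv preprint (April 2025).

[4] Hopfield, J.J. Neural networks and physical systems with emergent collective computational abilities. Proc. Nat. Acad. Sci. USA 79, 2554–2558 (1982).

[5] Baldi, P.; Venkatesh, S.S. Number of stable points for spin-glasses and neural networks of higher orders. Phys. Rev. Lett. 58, 913–916 (1987).

[6] Newman, C.M. Memory capacity in neural network models: rigorous lower bounds. Neural Networks 1, 223–238 (1988).

[7] Venkatesh, S.S.; Baldi, P. Programmed interactions in higher-order neural networks: maximal capacity. J. Complexity 7, 316–337 (1991).

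[8] Krotov, D.; Hopfield, J.J. Dense associative memory for pattern recognition. Advances in Neural Information Processing Systems 29 (2016).

[9] Chiueh, T.-D.; Goodman, R.M. Recurrent correlation associative memories. IEEE Trans. Neural Networks 2, 275–284 (1991).

[10] Demircigil, M.; Heusel, J.; Löwe, M.; Upgang, S.; Vermet, F. On a model of associative memory with huge storage capacity. J. Stat. Phys. 168, 288–299 (2017).

[11] Lucibello, C.; Mézard, M. Exponential capacity of dense associative memories. Phys. Rev. Lett. 132, 077301 (2024).

[12] Agliari, E.; Barra, A.; Ladiana, A.; Lepre, A. Exponential capacity in multilayer hetero-associative neural networks. arXiv:2607.29554 (2026).

[13] Anthony, M. Logarithmic asymptotics for polynomial threshold functions. arXiv:2610.34378 (2026).

[14] Gardner, E. The space of interactions in neural network models. J. Phys. A 21, 257–270 (1988).

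[15] Alemi, A.; Baldassi, C.; Brunel, N.; Zecchina, R. A three-threshold learning rule approaches the maximal capacity of recurrent neural networks. arXiv:1508.00429 (2015).

[16] Buhrman, H.; Cleve, R.; Koucký, M.; Loff, B.; Speelman, F. Computing with a full memory: catalytic space. Proc. 46th ACM STOC, 857–866 (2014).

[17] Orponen, P. The computational power of discrete Hopfield nets with hidden units. Neural Computation 8, 403–415 (1996).

[18] Cohen, G. A nonconstructive upper bound on covering radius. IEEE Trans. Inf. Theory 29, 352–353 (1983).

[19] Gray, R.M.; Stockham, T.G. Dithered quantizers. IEEE Trans. Inf. Theory 39, 805–812 (1993).

[20] Davida, G.I.; Litow, B. Fast parallel arithmetic via modular representation. SIAM J. Comput. 20, 756–765 (1991).

[21] Panigrahy, R. Entropy based nearest neighbor search in high dimensions. Proc. 17th ACM-SIAM SODA, 1186–1195 (2006).

[22] Engel, A.; Bouten, M.; Komoda, A.; Serneels, R. Enlarged basin of attraction in neural networks with persistent stimuli. Phys. Rev. A 42, 4998–5005 (1990).

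[23] Cover, T.M. Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. IEEE Trans. Electronic Computers 14, 326–334 (1965).
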